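\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\G{\Gamma}
\def\w{\omega}
\def\PP{\mathcal{P}}
\def\HH{\mathcal{H}}
\def\PU{\mathrm{PU}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A fibered subgroup of a lattice in $\PU(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E40; Secondary 20F65, 32Q45}
\keywords{Complex hyperbolic plane, fibered groups, geometric finiteness}

\begin{abstract}
It is known that a lattice in $\PU(2,1)$ cannot map onto $\Z$ with finitely presented kernel. We show that a Zariski dense, geometrically finite subgroup of a lattice can do so. Our example is isomorphic to $(\Z^2*\Z^2*\Z^2)\rtimes\Z$. It follows that finitely presented subgroups of lattices in $\PU(2,1)$ need not be geometrically finite.
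\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group of isometries of a real or complex hyperbolic space. We say that $G$ \emph{fibers} if it admits an epimorphism to $\Z$ whose kernel is finitely presented. The standard examples are the fundamental groups of fibered hyperbolic 3--manifolds. These also act on complex hyperbolic $n$--space for every $n\geq 3$, since that space contains real hyperbolic 3--space. This paper is concerned with the question whether a non--elementary discrete group can fiber when $n=2$.

Let $e_0,e_1,e_2$ be the standard basis of $\C^3$. We use the Hermitian form, linear in the first variable, which is given by
\[ \ip{e_i}{e_i}=0,\qquad \ip{e_i}{e_j}=-1\quad\mbox{for } i\neq j.\]
It has signature $(2,1)$. The negative lines make up the complex hyperbolic plane $\B$, and we write $\PU(2,1)$ for the projective unitary group of the form. Put $\w=e^{2\pi i/3}$. The unitary matrices with entries in $\Z[\w]$ define a non--uniform arithmetic lattice $\PP\subset \PU(2,1)$. Up to conjugation it is commensurable with the Eisenstein--Picard modular group studied in \cite{FP06}. We denote by $\G\subset\PP$ the subgroup generated by
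\[ R=\begin{pmatrix}1&0&1-\w\\ 0&1&1-\w\\ 0&0&\w\end{pmatrix}
\qquad\mbox{and}\qquad
J=\begin{pmatrix}0&0&1\\ 1&0&0\\ 0&1&0\end{pmatrix}.\]
Here $J$ rotates the ideal triangle with vertices $e_0,e_1,e_2$, and $R$ is a complex reflection of order three which fixes one of its sides. Our main theorem answers the above question affirmatively.

\begin{theorem}\label{thm:main}
The group $\G$ has a Zariski dense, geometrically finite subgroup $G$ of index three such that
\[ G\cong(\Z^2*\Z^2*\Z^2)\rtimes\Z.\]
More generally, let $0<a<b$ be coprime integers and put $d=\gcd(3,a+b)$. Then there is an epimorphism $\chi:G\to\Z$ whose kernel is the free product of $d$ copies of $\Z^2$ and a free group of rank $b-d+1$.
\end{theorem}

Fibered real hyperbolic manifolds go back to J\o rgensen \cite{Jo77} in dimension three, and they have recently been found in dimensions five \cite{IMM23} and seven \cite{Gu26}. In the complex hyperbolic plane earlier work has dealt with lattices. Kapovich \cite{Ka98,Ka13} showed that some lattices have finitely generated infinite normal subgroups of infinite index. Epimorphisms to $\Z$ with finitely generated kernel were studied by Stover \cite{St21}, Friedl--Vidussi \cite{FV21} and Llosa Isenrich--Py \cite{LP24}. In $\PU(2,1)$ none of these normal subgroups is finitely presented. In fact no lattice in $\PU(2,1)$ fibers, because its second $L^2$--Betti number is positive (cf.\ \cite[Theorems~5.12 and~7.2]{Lu02} and \cite{Ga02}). As far as we know, $G$ is the first non--elementary discrete subgroup of $\PU(2,1)$ which is shown to fiber.

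A lattice in $\mathrm{PSL}(2,\C)$ always has finitely presented subgroups which are geometrically infinite, namely the fiber groups of its fibered finite covers. Whether $\PU(2,1)$ has finitely presented, geometrically infinite discrete subgroups is a question raised in Kapovich's lectures \cite{Ka19}. The next theorem shows that they occur even inside lattices, and that they arise there in the same way as in real dimension three.

\begin{theorem}\label{thm:infinite}
Every lattice commensurable with $\PP$ contains a Zariski dense, finitely presented subgroup which is not geometrically finite. One can take this subgroup to be a free product of finitely many copies of $\Z^2$ and $\Z$.
\end{theorem}

The idea of the proof is to let $G$ act on a contractible 2--complex built from ideal triangles, with three triangles at each edge. There are then as many orbits of triangles as of edges, and a homomorphism to $\Z$ lets us cancel them against each other until a tree remains.

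Groups generated by a complex reflection and a symmetry of order three were introduced by Mostow \cite{Mo80}, see also \cite{PP09}. Reflections of order two in the sides of an ideal triangle were studied by Goldman and Parker \cite{GP92}. The height functions we use are the classical ones which define Ford domains, and we analyze them with the Morse theory of Bestvina and Brady \cite{BB97}.

\section{Complex reflections in the sides of an ideal triangle}

\subsection{Heisenberg coordinates}\label{sec:heis}

We begin with some standard formulas (cf.\ \cite{Go99}). The vector $v=e_0+e_1-e_2$ is orthogonal to $e_0$ and $e_1$, and it satisfies $\ip vv=2$. The matrix $R$ fixes $e_0$ and $e_1$ and multiplies $v$ by $\w$. For $(z,t)\in\C\times\R$ we put
\[ f(z,t)=e_1-zv+(|z|^2+it)e_0.\]
These are precisely the null vectors $f$ with $\ip{f}{e_0}=-1$. For example $e_1=f(0,0)$ and $e_2=f(1,0)$. We have
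\begin{equation}\label{eq:product}
\begin{aligned}
\ip{f(z,t)}{f(z',t')}&=2z\bar z'-(|z|^2+it)-(|z'|^2-it')\\
&=-|z-z'|^2-i\big(t-t'-2\im(z\bar z')\big).
\end{aligned}
\end{equation}
Each point of the closed ball $\overline{\B}$ other than $[e_0]$ has a unique representative $f(z,t)+se_0$ with $s\geq0$. This vector has Hermitian square $-2s$, so $\partial\B$ is given by $s=0$.

The \emph{Heisenberg translation} $T_{(z_0,t_0)}$ is the unitary map
\[ e_0\mapsto e_0,\qquad e_1\mapsto f(z_0,t_0),\qquad v\mapsto v-2\bar z_0e_0.\]
These maps form the Heisenberg group $U$. We have
\[ T_{(z_0,t_0)}f(z,t)=f\big(z+z_0,\ t+t_0+2\im(z\bar z_0)\big),\qquad Rf(z,t)=f(\w z,t).\]
In particular $U$ acts simply transitively on the vectors $f(z,t)$. The group $U\rtimes\langle R\rangle$ preserves the coordinate $s$ and acts on the coordinate $z$ by affine maps.

\subsection{The group at a vertex}

Put $S=J^{-1}RJ$. This is the unique unitary map of determinant $\w$ which fixes $e_0$ and $e_2$. Hence $S=T_{(1,0)}RT_{(1,0)}^{-1}$. We write
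\[ H=\langle R,S\rangle\subset U\rtimes\langle R\rangle,\qquad N=H\cap U.\]
On the coordinate $z$ the generators act by $z\mapsto \w z$ and $z\mapsto1+\w(z-1)$.

Let $L$ be the graph with vertex set $He_1\cup He_2$ which has an edge from $he_1$ to $he_2$ for each $h\in H$. The stabilizers of $e_1$ and $e_2$ in $H$ are $\langle R\rangle$ and $\langle S\rangle$. The two orbits are disjoint, since their $z$--coordinates are congruent to $0$ and to $1$ modulo $(1-\w)\Z[\w]$. Thus $L$ is the coset graph of $H$ with respect to $\langle R\rangle$ and $\langle S\rangle$, and it is connected.

\begin{lemma}\label{lem:link}
\begin{enumerate}
\item The graph $L$ has no cycle of length less than six. A compact subset of $\C\times\R$ contains only finitely many of its vertices.
\item The group $N$ is a cocompact lattice in $U$. It acts on the coordinate $z$ through the translation group $(1-\w)\Z[\w]$, and the kernel of this action is infinite cyclic.
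\item If $f,f'$ are vertices of $L$ with $|\ip{f}{f'}|\leq4$, then their distance in $L$ is at most two.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\HH$ be the graph whose vertices are the $z\in\Z[\w]$ congruent to $0$ or $1$ modulo $1-\w$, with edges between vertices at distance one. It is the 1--skeleton of a tiling of $\C$ by regular hexagons of area $3\sqrt3/2$.

The neighbors in $L$ of a vertex $f(z,t)$ are the three vectors $T_{(z,t)}f(\pm\w^k,0)$, where the sign is $+$ on $He_1$ and $-$ on $He_2$. So the coordinate $z$ defines a covering map $L\to\HH$, and an edge from $f(z,t)$ to $f(z',t')$ satisfies $t'-t=2\im(z'\bar z)$.

Now consider a path in $L$ with vertices $f_k=f(z_k,t_k)$, $k=0,\dots,n$. Let $A$ be the signed area of the closed polygon $z_0,\dots,z_n,z_0$. Then
\[ t_n-t_0-2\im(z_n\bar z_0)=2\sum_{k=0}^{n-1}\im(z_{k+1}\bar z_k)+2\im(z_0\bar z_n)=4A,\]
and (\ref{eq:product}) gives
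\begin{equation}\label{eq:area}
|\ip{f_n}{f_0}|^2=|z_n-z_0|^4+(4A)^2.
\end{equation}
For closed paths in $\HH$ the possible values of $4A$ are exactly the elements of $6\sqrt3\,\Z$. Hence the $t$--coordinates in each fiber of $L\to\HH$ form a coset of $6\sqrt3\,\Z$. Since $\HH$ has no cycle of length less than six, this proves (1).

It also shows that $T_{(0,t)}\in H$ if and only if $t\in6\sqrt3\,\Z$. The rotations $z\mapsto\w z$ and $z\mapsto 1+\w(z-1)$ generate a group with translation subgroup $(1-\w)\Z[\w]$. This proves (2).

For (3) we choose a path from $f=f_0$ to $f'=f_n$. By (\ref{eq:area}) we have $|z_n-z_0|\leq2$ and $|4A|\leq4$. The possible values of $|z_n-z_0|$ are therefore $0$, $1$, $\sqrt3$ and $2$. In the last case $z_0$ and $z_n$ are opposite corners of a hexagon. Then $4A\equiv3\sqrt3$ modulo $6\sqrt3$, which is impossible.

In the other cases $z_0$ and $z_n$ are joined in $\HH$ by a path of length at most two, and its signed area $A'$ satisfies $|4A'|\leq\sqrt3$. Now $4A-4A'$ lies in $6\sqrt3\,\Z$ and has absolute value at most $4+\sqrt3$. So $A=A'$, and the lift of the short path which starts at $f$ ends at $f'$.
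\end{proof}

\subsection{The triangle complex and its height functions}

Let $\tilde\G$ be the quotient of the free product $H*\langle J\mid J^3\rangle$ by the relation $J^{-1}RJ=S$. It acts on $\C^3$ through the given matrices. In particular $H$ and $\langle J\rangle$ embed in $\tilde\G$, and we have an epimorphism $\tilde\G\to\G$.

We define a 2--complex $X$ with an action of $\tilde\G$. Its vertices are the cosets $gH$. Each coset $g\langle R\rangle$ is an oriented edge from $gH$ to $gJH$. Each coset $g\langle J\rangle$ is a triangle with sides $g\langle R\rangle$, $gJ\langle R\rangle$ and $gJ^2\langle R\rangle$. The complex is connected since $H$ and $J$ generate $\tilde\G$. To the vertex $w=gH$ we attach the null vector $e(w)=ge_0\in\Z[\w]^3$. We denote the vertex $H$ by $w_0$.

The edges which leave $w_0$ are the cosets $h\langle R\rangle$ with $h\in H$. The edges which enter $w_0$ are the cosets $hJ^{-1}\langle R\rangle$, and they correspond to the cosets $h\langle S\rangle$. The vectors at the far ends of these edges are $he_1$ and $he_2$ respectively. There is one corner of a triangle at $w_0$ for each $h\in H$, and it lies between these two edges. Thus $e$ identifies the link of $w_0$ with $L$. It follows that $X$ is a simplicial complex.

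Given $x\in\C^3\setminus\{0\}$ with $\ip xx\leq0$ we define the \emph{height} of a vertex $w$ by
\[ h_x(w)=|\ip{x}{e(w)}|.\]
Inequalities between heights depend only on the point $[x]\in\overline\B$.

\begin{lemma}\label{lem:heights}
Let $w$ be a vertex with $h_x(w)>0$. Let $y,y'$ be distinct neighbors of $w$ whose heights are at most $h_x(w)$. Then either $y$ and $y'$ are adjacent in the link of $w$, or they have a common neighbor $m$ in that link with $h_x(m)<h_x(w)$.
\end{lemma}

\begin{proof}
We may assume that $w=w_0$. After rescaling $x$ and applying one Heisenberg translation to all vectors involved we can write
\[ x=e_1+se_0,\qquad e(y)=f(z,t),\qquad e(y')=f(z',t')\]
with $s\geq0$. Then $h_x(w)=1$ and $h_x(y)=\big||z|^2+s+it\big|$. Hence $\big||z|^2+it\big|\leq1$, and the same holds for $(z',t')$. The first line of (\ref{eq:product}) now gives $|\ip{e(y)}{e(y')}|\leq4$. By Lemma \ref{lem:link} the distance from $y$ to $y'$ in the link is one or two.

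Suppose that it is two, and let $m$ be a common neighbor. Then $y$ and $y'$ are the third vertices of two triangles which contain the edge between $w$ and $m$. Using the action of $\tilde\G$ we now assume instead that $\{e(w),e(m)\}=\{e_0,e_1\}$. Then $e(y)$ and $e(y')$ are two of the three vectors
\[ R^ke_2=e_0+e_1-\w^kv.\]
Put $p=\ip{x}{e_0}$, $q=\ip{x}{e_1}$ and $c=\ip xv$. Then $x=-qe_0-pe_1+\frac c2v$, and
\[ 0\geq\ip xx=-2\re(p\bar q)+\tfrac12|c|^2.\]
Therefore $|p+q|^2\geq|p|^2+|q|^2$.

Assume that $h_x(m)\geq h_x(w)$. Then $|p+q|\geq\sqrt2\,h_x(w)$. So the closed disc of radius $h_x(w)$ about $p+q$ misses the origin and lies in a sector of angle $\pi/2$ at the origin. On the other hand $\ip{x}{R^ke_2}=p+q-\w^{-k}c$, so the disc contains $\w^{-k}c$ for two values of $k$ modulo three. This is impossible, as the arguments of these two numbers differ by $2\pi/3$.
\end{proof}

We call a point $[x]\in\B$ \emph{generic} if adjacent vertices always have different heights. The vectors at the ends of an edge are linearly independent and there are countably many edges. So generic points are dense. A vertex is a \emph{local minimum} if all its neighbors are higher.

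\begin{proposition}\label{prop:contractible}
\begin{enumerate}
\item For $[x]\in\B$ the function $h_x$ attains its minimum. If $[x]$ is generic, then $h_x$ has exactly one local minimum.
\item The complex $X$ is contractible.
\item The epimorphism $\tilde\G\to\G$ is an isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Normalize $x$ so that $\ip xx=-1$. The form $\ip ee+2|\ip xe|^2$ in the variable $e$ is positive definite. So only finitely many null vectors $e\in\Z[\w]^3$ satisfy a given bound on $|\ip xe|$. The values of $h_x$ therefore form a sequence $0<c_1<c_2<\cdots$ without finite accumulation point. In particular the minimum is attained.

Now let $[x]$ be generic. Let $X_n$ be the full subcomplex on the vertices of height at most $c_n$, with $X_0=\emptyset$. The \emph{descending link} of a vertex is the subgraph of its link spanned by its lower neighbors. No two vertices of height $c_n$ are adjacent. Hence $X_n$ is obtained from $X_{n-1}$ by attaching one cone over the descending link of each vertex of height $c_n$.

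By Lemma \ref{lem:heights} a non--empty descending link is a connected graph of diameter at most two. If such a graph contains a cycle, then it contains one of length at most five. So by Lemma \ref{lem:link} (1) it is a tree. Attaching cones over trees does not change the homotopy type, and a vertex with empty descending link is a local minimum. By induction and passage to the union, the inclusion of the discrete set of local minima into $X$ is a homotopy equivalence. Since $X$ is connected this proves (1) and (2).

For (3) choose a generic point $x=f(z,t)+se_0$ with $s>1$. Then $h_x(w_0)=1$, while by (\ref{eq:product}) every neighbor of $w_0$ has height at least $s$. So $w_0$ is the local minimum. An element of $\tilde\G$ which acts on $\C^3$ as a scalar preserves $h_x$. It therefore fixes $w_0$ and lies in $H$. Since $H$ fixes $e_0$, the only scalar in $H$ is the identity.
\end{proof}

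From now on we identify $\tilde\G$ with $\G$.

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:infinite}}

\subsection{The limit set of $\G$}

We use the following definition from \cite{Bo95}. A limit point $\xi$ of a discrete group is \emph{conical} if some bounded neighborhood of a geodesic ray to $\xi$ contains infinitely many points of an orbit. It is \emph{bounded parabolic} if its stabilizer is a parabolic group which acts cocompactly on the rest of the limit set. The group is \emph{geometrically finite} if each limit point is conical or bounded parabolic. This property passes to subgroups of finite index.

The group $\G$ is discrete since it lies in $\PP$. By Lemma \ref{lem:link} (2) its Zariski closure contains $U$ and $JUJ^{-1}$, and these two groups generate $\PU(2,1)$. So $\G$ is Zariski dense and in particular non--elementary. Its limit set $\Lambda$ is thus perfect, and the orbit of the parabolic fixed point $[e_0]$ is dense in $\Lambda$. We consider the $H$--invariant set
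\[ D=\{[x]\in\B\mid h_x(w_0)\leq h_x(w)\mbox{ for all vertices }w\}.\]
Its translates cover $\B$ by Proposition \ref{prop:contractible} (1).

\begin{lemma}\label{lem:ford}
The closure of $D$ in $\overline\B$ contains no point of $\Lambda$ other than $[e_0]$.
\end{lemma}

\begin{proof}
Let $[\xi]\neq[e_0]$ be a point of $\partial\B$ in the closure of $D$. Then $h_\xi(w)\geq h_\xi(w_0)>0$ for all $w$. Call $w$ minimal if $h_\xi(w)=h_\xi(w_0)$. By Lemma \ref{lem:heights} any two minimal neighbors of a minimal vertex are adjacent in its link. Hence $w_0$ and its minimal neighbors span a simplex $\sigma$, and every minimal neighbor of a vertex of $\sigma$ belongs to $\sigma$. Thus
\begin{equation}\label{eq:strict}
h_x(y)>h_x(w)\quad\mbox{whenever $w\in\sigma$ and $y\notin\sigma$ are adjacent}
\end{equation}
holds for $x=\xi$.

We claim that (\ref{eq:strict}) holds on an open neighborhood $V$ of $[\xi]$ in $\overline\B$. Fix $w\in\sigma$. Since $[\xi]\neq[e(w)]$ we can use the coordinates of Section \ref{sec:heis}, transported to $w$, near $[\xi]$. If $x=f(z,t)+se_0$ stays in a compact set and $h_x(y)\leq h_x(w)$, then by (\ref{eq:product}) the coordinates of $e(y)$ stay in a compact set. By Lemma \ref{lem:link} (1) only finitely many neighbors $y$ have to be considered, and the claim follows by continuity.

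For generic $[x]\in V\cap\B$ the lowest vertex of $\sigma$ is a local minimum. By Proposition \ref{prop:contractible} it is the global minimum. If $[\xi]$ were in $\Lambda$, then $V$ would contain a point $[e(y)]$ different from all $[e(w)]$ with $w\in\sigma$. For generic $[x]$ close to $[e(y)]$ the vertex $y$ would then be lower than every vertex of $\sigma$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:gf}
The group $\G$ is geometrically finite.
\end{proposition}

\begin{proof}
Represent points of $\B$ by vectors with $\ip xx=-1$ and consider the open horoballs $B_w=\{h_x(w)<1/2\}$. Null vectors $e,e'$ satisfy
\[ |\ip{e}{e'}|\leq2\,|\ip xe|\,|\ip{x}{e'}|,\]
as one sees by decomposing them along $x$ and $x^\perp$. If $e,e'\in\Z[\w]^3$ are linearly independent, then the left hand side is at least one. So two of our horoballs with different centers are disjoint.

Let $Y\subset\B$ be the union of the geodesics with both endpoints in $\Lambda$. It is $\G$--invariant and it accumulates on $\partial\B$ only in $\Lambda$. We have $B_{w_0}=\{s>2\}$, and $H$ acts cocompactly on the region $\{0\leq s\leq2\}$. By Lemma \ref{lem:ford} the closure of $(Y\cap D)\setminus B_{w_0}$ in this region misses $\{s=0\}$. Since the translates of $D$ cover $\B$, it follows that $Y\setminus\bigcup_wB_w$ lies within bounded distance of a $\G$--orbit.

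Given a point of $\Lambda$, choose a geodesic ray in $Y$ which converges to it. If the ray lies outside $\bigcup_wB_w$ at arbitrarily large times, then the point is conical. Otherwise the ray eventually stays in a single horoball, so the point is a translate of $[e_0]$. It is then bounded parabolic, because $N$ acts cocompactly on $\partial\B\setminus\{[e_0]\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The action of $H$ on the coordinate $z$ is a homomorphism $\theta$ to the affine group $\Z[\w]\rtimes\langle\w\rangle$. The map $j(z)=\w(z-1)$ has order three and satisfies $j^{-1}\theta(R)j=\theta(S)$. By Proposition \ref{prop:contractible} (3) we can therefore extend $\theta$ to $\G$ by setting $\theta(J)=j$. Define
\[ G=\{g\in\G\mid\theta(g)\mbox{ is a translation}\}.\]
This is a normal subgroup of index three. It is Zariski dense, and it is geometrically finite by Proposition \ref{prop:gf}.

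Both $\langle R\rangle$ and $\langle J\rangle$ map isomorphically to $\G/G$. So $G$ acts simply transitively on the edges of $X$ and on the triangles of $X$. It acts transitively on the vertices, and the stabilizer of $w_0$ is $G\cap H=N$.

Let $0<a<b$ be coprime. Let $\ell:\Z[\w]\to\Z$ be the additive map with $\ell(-\w)=a$ and $\ell(1)=b$. We define the homomorphism
\[ \chi:G\to\Z,\qquad \chi(g)=\ell\big(\theta(g)(0)\big).\]
For $g\in\G$ we call $\ell(\theta(g)(0))$ the \emph{level} of the edge $g\langle R\rangle$. This is well defined, and an element $g\in G$ raises all levels by $\chi(g)$.

Since $j(0)=-\w$ and $j^2(0)=1$, the sides of the triangle $\langle J\rangle$ have levels $0$, $a$ and $b$. In particular $\chi$ is surjective. By simple transitivity we obtain the following two facts.
\begin{enumerate}
\item The sides of each triangle have levels $n$, $n+a$ and $n+b$ for some $n\in\Z$.
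\item Each edge is the highest side of exactly one triangle and the lowest side of exactly one triangle.
\end{enumerate}

Let $X[m,n]$ be the subcomplex which consists of all vertices, all edges with level in $[m,n]$ and all triangles whose three sides have level in $[m,n]$. Suppose that $n-m\geq b-1$. Then $X[m,n+1]$ is obtained from $X[m,n]$ by adding the edges of level $n+1$ and, for each of them, the one triangle of which it is the highest side. The other two sides of that triangle already lie in $X[m,n]$. So $X[m,n+1]$ deformation retracts to $X[m,n]$. Using lowest sides we see in the same way that $X[m-1,n]$ deformation retracts to $X[m,n]$.

It follows that the inclusion of $T=X[0,b-1]$ into $X$ is a homotopy equivalence. But $T$ contains no triangle. So by Proposition \ref{prop:contractible} (2) it is a tree.

The group $K=\ker\chi$ acts on $T$ without inversions and with trivial edge stabilizers. There is one orbit of edges for each level, so there are $b$ such orbits. The orbits of vertices correspond to the elements of $K\backslash G/N=\Z/\chi(N)$. By Lemma \ref{lem:link} (2) the group $\chi(N)$ is generated by
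\[ \ell(1-\w)=a+b\qquad\mbox{and}\qquad\ell\big(\w(1-\w)\big)=\ell(1+2\w)=b-2a.\]
The greatest common divisor of these numbers is $\gcd(a+b,3a)=d$. So there are $d$ orbits of vertices.

Every vertex stabilizer is conjugate in $G$ to $N\cap K$. By Lemma \ref{lem:link} (2) this group is an extension of the infinite cyclic group $(1-\w)\Z[\w]\cap\ker\ell$ by an infinite cyclic group which is central in $U$. Hence $N\cap K\cong\Z^2$.

By Bass--Serre theory \cite{Se80}, $K$ is the free product of $d$ copies of $\Z^2$ and the fundamental group of the graph $K\backslash T$. The latter is free of rank $b-d+1$. For $(a,b)=(1,2)$ we get $K\cong\Z^2*\Z^2*\Z^2$. Theorem \ref{thm:main} is now proved. \qed

\subsection{Proof of Theorem \ref{thm:infinite}}

After conjugation the given lattice meets $G$ in a subgroup $G'$ of finite index. Put $K'=K\cap G'$, with $K=\ker\chi$ as above. This group has finite index in $K$. By the Kurosh subgroup theorem it is a free product of finitely many copies of $\Z^2$ and $\Z$. It is an infinite normal subgroup of $G'$, so it is Zariski dense and its limit set is $\Lambda$. It remains to find a point of $\Lambda$ which is neither conical nor parabolic for $K'$.

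Consider $A=JR^{-1}$. We have $\theta(A)(z)=z-\w$, so $A\in G$ and $\chi(A)=a$. With $c=1-\bar\w$ the matrix $A$ is given by
\[ e_0\mapsto e_1,\qquad e_1\mapsto e_2,\qquad e_2\mapsto\bar\w e_0+ce_1+ce_2.\]
Hence $\operatorname{tr}(A^2)=c^2+2c$, which has absolute value $\sqrt{39}>3$. So $A$ has an eigenvalue of modulus greater than one and is loxodromic. Let $g\in G'$ be a positive power of $A$ and let $\xi\in\Lambda$ be its attracting fixed point.

In a discrete group a parabolic element cannot share a fixed point with a loxodromic element. So $\xi$ is not a parabolic fixed point of $K'$.

Suppose that $\xi$ is conical for $K'$, and let $o$ be a point on the axis of $g$. Then there are elements $k_i\in K'$ and integers $n_i\to\infty$ such that the distance from $k_io$ to $g^{n_i}o$ is bounded. Since $G'$ is discrete, the elements $k_i^{-1}g^{n_i}$ lie in a finite set. But $\chi(k_i^{-1}g^{n_i})=n_i\chi(g)$ is unbounded. This contradiction shows that $K'$ is not geometrically finite. \qed

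\begin{remark}
\begin{enumerate}
\item The mapping torus of a self--map of a wedge of three tori is a classifying space for $G$. So all $L^2$--Betti numbers of $G$ vanish by \cite[Theorem~1.39]{Lu02}. In particular $\G$ has infinite index in $\PP$.
\item The proof makes essential use of the cusps, since it needs $\chi$ to be non--zero on the vertex groups. Accordingly our kernels contain parabolic elements. We do not know whether a uniform lattice in $\PU(2,1)$ can contain a non--elementary subgroup which fibers.
\end{enumerate}
\end{remark}

\end{document}
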